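\documentclass{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Ws}{\mathrm{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rk}[theo]{Remark}
\setlist[enumerate]{label=(\roman*)}

\title[Stable semigroups under pointwise strict hyperbolicity]{Wasserstein stable semigroups for diagonal systems with large data under pointwise strict hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jourdain and Reygner constructed Wasserstein stable semigroups for one-dimensional diagonal hyperbolic systems with monotonic data, assuming that the ranges of the characteristic fields are disjoint. We only assume that the fields are Lipschitz continuous and distinct at each state. Every datum of bounded variation then has a unique entropy solution, which depends on it in an $L^1$ Lipschitz manner. For monotonic data the semigroup is Lipschitz continuous in Wasserstein distances of all orders, and a sticky particle system approximates it at rate $1/n$.

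When the ranges overlap, shocks of different families may travel together. At such shocks we impose a single combination of the equations. A polynomial system of three equations shows that one cannot in general impose them all: whatever monotonic paths define the nonconservative products, no choice of solutions is continuous in the data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diagonal systems with large data}
We consider the Cauchy problem
\begin{equation}\label{eq:syst}
\partial_t u^\gamma+\lambda^\gamma(u)\,\partial_x u^\gamma=0,\quad \gamma\in\{1,\dots,d\},\qquad u(0,\cdot)=u_0,
\end{equation}
for $u:[0,\infty)\times\R\to[0,1]^d$. Systems of this form describe isentropic gases in Riemann coordinates and densities of dislocations \cite{ehm1}. When $d=1$ and $u_0$ is a cumulative distribution function (CDF), the entropy solution is a limit of sticky particles \cite{bg} and is contractive in all Wasserstein distances \cite{bbl}.

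Jourdain and Reygner \cite[Theorem~2.6.5]{jr} extended this theory to $d\ge2$. For Lipschitz fields and CDF data, they proved that their Multitype Sticky Particle Dynamics (MSPD) converges to a semigroup of weak solutions which is Lipschitz continuous in every Wasserstein distance. Their structural assumption is uniform strict hyperbolicity:
\begin{equation}\label{USH}\tag{USH}
\min_{[0,1]^d}\lambda^\gamma>\max_{[0,1]^d}\lambda^{\gamma+1},\qquad 1\le\gamma<d.
\end{equation}
This is in effect a restriction on the amplitude of the data: a strictly hyperbolic system satisfies it on small boxes, but usually not on large ones. For instance, the fields $\lambda^\gamma(u)=c_\gamma-u^1-\dots-u^d$ are strictly hyperbolic as soon as $c_1>\dots>c_d$, whereas \eqref{USH} requires gaps larger than $d$.

\subsection{Main results and outline of the article}
We replace \eqref{USH} by strict hyperbolicity at each state. Theorem~\ref{th:wp} gives existence, uniqueness and $L^1$ Lipschitz stability for all data of bounded variation, monotonic or not. Theorem~\ref{th:wass} gives the Wasserstein estimates and the convergence of the particle system.

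Without \eqref{USH}, a shock of a fast family may be unable to leave a shock of a slow family behind. The two then form a \emph{composite} shock, to which we assign the speed given by conservation of momentum. One would like each equation of \eqref{eq:syst} to hold separately across such a shock. Proposition~\ref{pr:cons} shows that our solutions have this property for several classes of systems. Theorem~\ref{th:no} shows that in general it is incompatible with continuous dependence.

Two observations replace \eqref{USH} in the proofs. First, the entropy condition makes clusters collide transversally whenever different types have to cross. Second, a perturbation can pass freely from one type to another only inside a cluster of macroscopic mass, and the shift of such a cluster is controlled by the $L^1$ norm of the perturbation.

Section~\ref{s:main} states the results. The particle system is built in Section~\ref{s:dyn} and its stability is proved in Section~\ref{s:stab}. Section~\ref{s:sg} constructs and identifies the semigroup, and Section~\ref{s:comp} treats composite shocks.

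\subsection{Notations and conventions}
We write $|\cdot|$ for the $\ell^1$ norm of $\R^d$ and use it to define $\|\cdot\|_1$ and the total variation $\TV$. The set $\BV$ consists of the right continuous functions $\R\to[0,1]^d$ of finite total variation. A \emph{CDF datum} is an element of $\BV$ whose coordinates are CDFs; we identify it with a vector of probability measures. If $u,v$ are CDF data with quantile functions $X^\gamma,Y^\gamma$, we set
\[
\Ws_p(u,v)=\|X-Y\|_{L^p(\{1,\dots,d\}\times(0,1))},\qquad p\in[1,\infty].
\]
This is the Wasserstein distance of \cite{jr}. It is lower semicontinuous under weak convergence, and $\Ws_1(u,v)=\|u-v\|_1$. Distances may be infinite.

\section{Main definitions and results}\label{s:main}

\subsection{Assumptions on the characteristic fields}
Unless otherwise stated, we assume that there are constants $0<c\le L$ such that, for all $a,b\in[0,1]^d$,
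\begin{align}
&|\lambda^\gamma(a)-\lambda^\gamma(b)|\le L|a-b|, &&1\le\gamma\le d,\tag{LC}\label{LC}\\
&\lambda^\gamma(a)-\lambda^{\gamma+1}(a)\ge3c, &&1\le\gamma<d.\tag{SH}\label{SH}
\end{align}
By compactness, this only says that the fields are Lipschitz continuous and that $\lambda^1>\dots>\lambda^d$ pointwise. We put $\rho=c/L\le1$. We let $\Lambda_p$ be the $\ell^p$ norm of $(\max|\lambda^\gamma|)_\gamma$, and we fix $\Lambda>\Lambda_\infty$.

\subsection{Entropy solutions}
For $a\neq b$, the \emph{staircase} $\Gamma_{a,b}:[0,|b-a|]\to[0,1]^d$ is the unit speed path which moves coordinate $d$ from $a^d$ to $b^d$, then coordinate $d-1$, and so on. While coordinate $\gamma$ moves, set $\ell_{a,b}(z)=\lambda^\gamma(\Gamma_{a,b}(z))$. Define
\[
F_{a,b}(z)=\int_0^z\ell_{a,b},\qquad s(a,b)=\frac{F_{a,b}(|b-a|)}{|b-a|}.
\]
Let $\sigma_{a,b}$ be the derivative of the convex envelope of $F_{a,b}$. The Riemann problem with states $a,b$ will be solved by $R_{a,b}(x/t)$, where
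\begin{equation}\label{eq:R}
R_{a,b}(\xi)=\Gamma_{a,b}\big(\mathrm{Leb}\{\sigma_{a,b}\le\xi\}\big),\qquad R_{a,a}=a.
\end{equation}
The jump $(a,b)$ is \emph{admissible} if $F_{a,b}(z)\ge z\,s(a,b)$ for all $z$. Equivalently, $R_{a,b}$ is a single jump, located at $s(a,b)$.

A jump is \emph{pure} if only one coordinate changes, and \emph{composite} otherwise. For a pure jump, we have just stated the Rankine--Hugoniot and Oleinik conditions of the scalar law obtained by freezing the other coordinates. For an admissible composite jump, let $\alpha<\beta$ be the extreme indices of the coordinates that change. Then
\begin{equation}\label{eq:over}
\lambda^\alpha(b)\le s(a,b)\le\lambda^\beta(a),\qquad\text{hence}\qquad |b-a|\ge3\rho .
\end{equation}

For $w\in\BV$, set $\lambda^\gamma\{w\}(x)=\lambda^\gamma(w(x))$ if $w$ is continuous at $x$, and $\lambda^\gamma\{w\}(x)=s(w(x^-),w(x))$ otherwise.

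\begin{defi}[Entropy solution]
An entropy solution of \eqref{eq:syst} is a map $u:[0,\infty)\to\BV$, continuous in $L^1_\loc$, with $u(0)=u_0$ and with $\TV(u(t))$ locally bounded, such that:
\begin{enumerate}
\item $\partial_tu^\gamma+\lambda^\gamma\{u(t)\}\,\partial_xu^\gamma=0$ in the sense of distributions, for all $\gamma$;
\item for almost every $t$, all the jumps of $u(t)$ are admissible.
\end{enumerate}
\end{defi}

\subsection{Well-posedness and Wasserstein stability}

\begin{theo}[Well-posedness for large data]\label{th:wp}
Under \eqref{LC} and \eqref{SH}, every $u_0\in\BV$ has exactly one entropy solution $t\mapsto S_tu_0$. The operators $S_t$ form a semigroup and do not increase the total variation. For every $V$ there is $\cL=\cL(d,L,c,\Lambda,V)$ such that, whenever $\TV(u_0),\TV(v_0)\le V$,
\[
\|S_tu_0-S_sv_0\|_1\le\cL\|u_0-v_0\|_1+\Lambda V|t-s|.
\]
\end{theo}

For $n\ge1/\rho$, Section~\ref{s:dyn} defines a flow $S^n_t$ on step functions with values in the grid $G_n=\{0,1/n,\dots,1\}^d$. On CDF data, it moves $n$ particles of each type. Under \eqref{USH} it is the MSPD.

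\begin{theo}[Wasserstein stability and convergence of the particle system]\label{th:wass}
Under \eqref{LC} and \eqref{SH}, the semigroup preserves CDF data, and there is $\cL=\cL(d,L,c,\Lambda)$ with the following properties. Let $p\in[1,\infty]$, and let $u_0,v_0,u_n$ be CDF data, with $u_n$ taking values in $G_n$.
\begin{enumerate}
\item $\Ws_p(S_tu_0,S_sv_0)\le\cL\,\Ws_p(u_0,v_0)+\Lambda_p|t-s|$.
\item $\Ws_p(S^n_tu_n,S_tu_0)\le\cL\big(\Ws_p(u_n,u_0)+d^{1/p}Lt/n\big)$.
\item If $u_n\to u_0$ weakly, then for almost every $v\in(0,1)$ the quantiles of order $v$ of $S^n_tu_n$ converge to those of $S_tu_0$, locally uniformly in $t$.
\end{enumerate}
\end{theo}

\begin{rk}
Strictness cannot be dropped. Take $\lambda^1=\lambda^2=u^1+u^2$. The quantile functions $X^1=\epsilon(v-1)+tv$ and $X^2=\epsilon v+t(1+v)$ define a Lipschitz solution, and exchanging them gives another one. The $\Ws_\infty$ distance between these two solutions is $\epsilon+t$.
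\end{rk}

\subsection{The jump condition at composite shocks}
Consider a map $u$ with values in CDF data, continuous in $L^1_\loc$, which satisfies $\partial_tu^\gamma+\bar\lambda^\gamma\partial_xu^\gamma=0$ for Borel velocities $\bar\lambda^\gamma$ equal to $\lambda^\gamma(u)$ at the continuity points of $u(t)$. Two prescriptions at the jumps $(a,b)$ of $u(t)$ are of interest, each required for almost every $t$.
\begin{itemize}
\item In a \emph{probabilistic solution} \cite[Definition~2.4.1]{jr}, $\bar\lambda^\gamma$ is the mean of $\lambda^\gamma$ as coordinate $\gamma$ runs over $[a^\gamma,b^\gamma]$ and the others keep their values in $b$. (Continuity in time is not required in \cite{jr}, but it holds after a modification on a null set of times.)
\item In a \emph{path solution}, there is a Lipschitz path $\phi$ from $a$ to $b$, with nondecreasing coordinates, such that
\begin{equation}\label{eq:path}
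\bar\lambda^\gamma\,(b^\gamma-a^\gamma)=\int\lambda^\gamma(\phi)\,\dd\phi^\gamma\qquad\text{for all }\gamma.
\end{equation}
The path may depend arbitrarily on $(t,x)$. This covers the products of Dal Maso, LeFloch and Murat \cite{dlm} for every family of monotonic paths.
\end{itemize}
At pure jumps both prescriptions agree with ours. At a composite jump of a CDF datum, ours is the sum of the identities \eqref{eq:path} along the staircase.

\begin{prop}[Consistency]\label{pr:cons}
Assume \eqref{LC} and \eqref{SH}, and let $u_0$ be a CDF datum.
\begin{enumerate}
\item The entropy solution is both a probabilistic solution and a path solution in each of the following cases: \eqref{USH} holds; each $\lambda^\gamma$ is nondecreasing in $u^\gamma$; each $\lambda^\gamma$ is nondecreasing in every $u^\beta$ with $\beta\ne\gamma$. Under \eqref{USH}, $S_t$ is the semigroup of \cite{jr}.
\item If $(\lambda^1,\dots,\lambda^d)$ is a gradient, the entropy solution is a path solution.
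\end{enumerate}
\end{prop}

Case (ii) includes affine fields with a symmetric matrix, such as the example of the introduction. In general, neither notion can be retained.

\begin{theo}[The equations cannot all be imposed]\label{th:no}
There are polynomial fields satisfying \eqref{SH}, with $d=3$, such that:
\begin{enumerate}
\item some CDF datum has no probabilistic solution;
\item two families of CDF data converge in $\Ws_\infty$ to the same datum, while any path solutions issued from them converge to two different limits at every $t>0$.
\end{enumerate}
\end{theo}

Thus \cite[Theorem~2.6.5]{jr} is false as it stands under \eqref{SH}, and no choice of monotonic paths repairs it. We do not know whether a stable semigroup of path solutions always exists for $d=2$, and we make no claim about vanishing viscosity.

\subsection{Comparison with earlier work}
The closest result is \cite[Theorem~2.6.5]{jr}. It assumes \eqref{USH} and monotonic data, and identifies the solution through the conditions of Bianchini and Bressan \cite{bb}. The rate $1/n$ was proved in $\Ws_1$, under the same assumptions, in \cite{jr2}.

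The theory of \cite{bb} needs small total variation. For strictly hyperbolic diagonal systems, El Hajj and Monneau \cite{ehm2} proved uniqueness and $L^1$ stability of continuous vanishing viscosity solutions. They assume monotonic data with $L\log L$ densities and $\partial_{u^\gamma}\lambda^\gamma\ge0$, which excludes shocks. An existence theory for arbitrary $\BV$ data, without uniqueness, is given in \cite{aej}. Large data semigroups for conservative Temple systems are constructed in \cite{bab,bi1,bi2}, by solving Riemann problems with one separate wave for each family; see the separation hypothesis in \cite[Section~2]{bi2}.

Several of our tools come from these works and their predecessors. The use of a grid of states goes back to \cite{daf,bab}. Estimating shifts of fronts and integrating along a path of data is a standard device of front tracking, also used in \cite{jr}. The interplay between $L^1$ and pointwise bounds in Proposition~\ref{pr:shift} is inspired by the $L^\infty$--$L^1$ estimate of \cite{jr}. The uniqueness argument adapts that of Bressan and De Lellis \cite{bdl}.

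\section{The sticky particle dynamics}\label{s:dyn}

Throughout Sections~\ref{s:dyn} and~\ref{s:stab}, an integer $n\ge1/\rho$ is fixed.

\subsection{Particles and fronts}
A \emph{particle} is an oriented edge of $G_n$. It has mass $1/n$, and its \emph{type} is the coordinate $\gamma$ that varies along it. Its \emph{free velocity} is the mean of $\lambda^\gamma$ over the edge. We write $|C|$ for the mass of a set $C$ of particles, and $\int_C$ for the sum over $C$ with weights $1/n$.

Lattice paths are read from left to right. Two particles of a path are \emph{inverted} if the left one has the smaller type. A lattice path is a staircase exactly when it has no inverted pair and no edge immediately followed by its reverse.

A \emph{front}, or cluster, is a nonempty staircase $C$ in which the mean free velocity of every prefix is at least the mean $s_C$ over $C$. Equivalently, the mean over every suffix is at most $s_C$. We call $s_C$ the \emph{speed} of $C$. A front is \emph{small} if $|C|<\rho$, and \emph{large} otherwise. A \emph{chain} is a finite sequence of fronts, each starting where the previous one ends.

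For $a,b\in G_n$, replace $\ell_{a,b}$ by its mean on each edge, and define $\sigma^n_{a,b}$ and $R^n_{a,b}$ as in \eqref{eq:R}. The intervals where $\sigma^n_{a,b}$ is constant cut the staircase into fronts with strictly increasing speeds. This is the only decomposition with that property, and we call it the \emph{fan} of $(a,b)$.

\begin{lem}[Elementary properties of fronts]\label{le:fr}\leavevmode
\begin{enumerate}
\item A small front has a single type. The speed of any front lies in the range of $\lambda^\gamma$ for each of its types $\gamma$.
\item Let $A,B$ be consecutive fronts. If they contain an inverted pair, then $s_A-s_B\ge c$. If they are small, of different types and not inverted, then $s_A<s_B$.
\item A chain with strictly increasing speeds is the fan of its end states.
\end{enumerate}
\end{lem}

\begin{proof}
We use two facts, here and below. The speed of a front is at most the free velocity of its first particle and at least that of its last one. A particle of type $\gamma$ lying within distance $\rho$ of a state $a$ has a free velocity within $c$ of $\lambda^\gamma(a)$.

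Let $C$ start at $a$, with first type $\beta$ and last type $\alpha\le\beta$. If $C$ is small, then $\lambda^\alpha(a)-c\le s_C\le\lambda^\beta(a)+c$, so that $\alpha=\beta$. In general $\min\lambda^\alpha\le s_C\le\max\lambda^\beta$. This proves (i).

Let $b$ be the state between $A$ and $B$, let $\alpha$ be the last type of $A$, and let $\beta$ be the first type of $B$. There is an inverted pair exactly when $\alpha<\beta$, and then
\begin{equation}\label{eq:trans}
s_A\ge\lambda^\alpha(b)-c\ge\lambda^\beta(b)+2c\ge s_B+c .
\end{equation}
If both fronts are small and $\alpha>\beta$, then $s_A\le\lambda^\alpha(b)+c<\lambda^\beta(b)-c\le s_B$. This proves (ii).

In (iii), there is no inverted pair by (ii). If $B$ began with the reverse of the last edge of $A$, the free velocity $\ell$ of that edge would satisfy $s_A\ge\ell\ge s_B$. The chain is therefore a staircase, and hence the fan.
\end{proof}

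\subsection{Binary collisions}
A \emph{step} replaces two consecutive fronts $A=(a,b)$ and $B=(b,b')$, with $D:=s_A-s_B\ge0$, by the fan of $(a,b')$. Let $O$ be the staircase from $a$ to $b'$, and let $s_i$ be the speed of its particle $i$ in that fan. Let $A_\gamma$ denote the part of $A$ of type $\gamma$, and likewise for $B$ and $O$. The mass of inverted pairs and the cancelled mass are
\[
I=\sum_{\alpha<\beta}|A_\alpha||B_\beta|,\qquad K=|A|+|B|-|O|.
\]
If $D>0$, set $\theta^A_i=(s_i-s_B)/D$ and $\theta^B_i=(s_A-s_i)/D$. If $D=0$, set $\theta^C_i=|C|/(|A|+|B|)$ for $C\in\{A,B\}$. In both cases $\theta^A_i+\theta^B_i=1$.

\begin{lem}[Interaction estimates]\label{le:int}
If $D=0$, the outgoing fan is empty or is a single front of speed $s_A$. Moreover, there is $\kappa=\kappa(d,L,c,\Lambda)\ge1$ such that, in every step and for $C\in\{A,B\}$:
\begin{enumerate}
\item $\int_O|\theta^C|\le|C|+\kappa(I+K)$, and $\int_O|\theta^C|\le|C|+\kappa I$ if $C$ is small;
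\item if $C$ is small, then $|\theta_i^C|\le\kappa|C|$ for every $i$ whose type differs from that of $C$;
\item if $K=0$, then $|\theta^C_i|\le\kappa$; if in addition $C$ is small, then $-\kappa|C|\le\theta_i^C\le1+\kappa I/|C|$.
\end{enumerate}
\end{lem}

\begin{proof}
Reversing space, the order of the types and the signs of the velocities exchanges $A$ and $B$. We may therefore take $C=B$.

For a finite sequence $\omega$ of particles with velocities $\ell_j$, and $\xi\in\R$, let $g(\omega)=\int_\omega(\ell-\xi)$ and
\[
\Psi_\xi(\omega)=\max\big\{g(\omega'')-g(\omega'):\ \omega=\omega'\omega''\big\}.
\]
A function and its convex envelope have the same minimum and the same end values. Hence
\[
\Psi_\xi(O)=\int_O|s_i-\xi|,\qquad \Psi_\xi(A)=|A||s_A-\xi|,\qquad \Psi_\xi(B)=|B||s_B-\xi|.
\]
If two sequences are interleaved without changing their internal orders, $\Psi_\xi$ of the result is at most the sum of the two values. Changing the velocities by $\Delta_j$ changes $\Psi_\xi$ by at most $\int|\Delta|$. Inserting or deleting a particle $j$ changes it by at most $|\ell_j-\xi|/n$.

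\smallskip\noindent\emph{Proof of (i) when $I=0$.}
Write $A=A'T$, $B=\bar TB'$ and $O=A'B'$, where $T$ is possibly empty and $\bar T$ is $T$ traversed backwards. Then $g(\bar T)=g(T)$. A cut of $O$ inside $A'$ has the value of the same cut of $A$ plus that of the cut $\bar T\,|\,B'$ of $B$. A cut inside $B'$ has the value of the cut $A'\,|\,T$ plus that of the same cut of $B$. Thus $\Psi_\xi(O)\le\Psi_\xi(A)+\Psi_\xi(B)$, and $\xi=s_A$ gives
\[
\int_O|s_i-s_A|\le|B|D.
\]
This proves (i) when $I=0$, $D>0$.

If $D=0$, then $I=0$ by Lemma~\ref{le:fr}, and the inequality gives the first assertion of the lemma. In that case (i) and (iii) are clear. So is (ii), because the presence of a second type forces $A$ to be large, by Lemma~\ref{le:fr}. From now on $D>0$.

\smallskip\noindent\emph{Proof of (i) when $I>0$.}
Now $D\ge c$. Consider the lattice path $\omega=A_dB_d\cdots A_1B_1$ issued from $a$. In passing from $AB$ to $\omega$, each particle is translated by a distance equal to the mass of the particles inverted with it. The resulting changes of free velocity satisfy $\int_A|\Delta|\le LI$ and $\int_B|\Delta|\le LI$. The staircase $O$ is obtained from $\omega$ by deleting pairs of opposite edges, of total mass $K$. Therefore
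\[
\Psi_{s_A}(O)\le|B|D+2LI+2\Lambda K,
\]
which is the first bound.

Suppose that $B$ is small. By \eqref{eq:trans}, all its free velocities are below $s_A$, so $\int_B|\ell-s_A|=|B|D$. We can also obtain $O$ from $A$, taken with its new velocities, as follows: each particle of $B$ is either inserted, or deletes a particle of $A$ with the same new velocity. Since $\Psi_{s_A}(A)=0$, this gives $\Psi_{s_A}(O)\le|B|D+2LI$, which is the second bound.

\smallskip\noindent\emph{Proof of (ii).}
Since $I\le d|B|$, we have shown that $\int_O|\theta^B|\le\kappa_1|B|$ with $\kappa_1=1+2d/\rho$. Put $\kappa_2=\kappa_1/\rho$. The particles with $|\theta^B_i|>\kappa_2|B|$ then have total mass less than $\rho$.

Let $i$ have a type $\gamma$ different from that of $B$. The block $O_\gamma$ is a translate of $A_\gamma$. Its free velocities have changed by at most $L|B|$ if $I>0$, and not at all if $I=0$. In both cases the change is at most $\kappa_2|B|D$.

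Suppose that $s_i<s_A-\kappa_2|B|D$. The fronts of speed at most $s_i$ form a prefix of $O$ of mass less than $\rho$, so each has a single type. The first of them of type $\gamma$, say $C'$, is an initial segment of $O_\gamma$, and $s_{C'}\le s_i$. If $\gamma$ is the first type of $A$, then $C'$ is a translate of a prefix of $A$, so $s_{C'}\ge s_A-\kappa_2|B|D$. Otherwise $A$ begins with a larger type, and $s_A\le\lambda^\gamma(a)-2c<s_{C'}$. Both conclusions are contradictory.

Suppose that $s_i>s_A+\kappa_2|B|D$. The fronts of speed at least $s_i$ form a suffix of mass less than $\rho$, which lies within distance $2\rho$ of $b$. The last of them of type $\gamma$, say $C'$, is a final segment of $O_\gamma$, and $s_{C'}\ge s_i$. If $\gamma$ is the last type of $A$, then $s_{C'}\le s_A+\kappa_2|B|D$. Otherwise $A$ ends with a smaller type, and $s_A\ge\lambda^\gamma(b)+2c\ge s_{C'}$. These are again contradictory.

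\smallskip\noindent\emph{Proof of (iii).}
If $I=K=0$, then $AB$ is a single front and $\theta^B_i\in[0,1]$. If $I>0$ and $K=0$, then $|\theta^B_i|\le2\Lambda/c$ and $O=\omega$.

Let $B$ moreover be small, and let $A^*$ be the part of $A$ inverted with it, of mass $I/|B|$. Then $O=A^\circ BA^*$, where $A=A^\circ A^*$. Free velocities are unchanged on $A^\circ$. They change by at most $LI/|B|$ on $B$, and by at most $L|B|$ on $A^*$.

The smallest $s_i$ is the mean free velocity of a prefix of $O$. With the old velocities this mean is at least $s_B$. It has changed by at most $2LI/|B|$, because a prefix that meets $A^*$ contains $B$. Similarly, the largest $s_i$ is the mean over a suffix, whose old value is at most $s_A$. It has changed by at most $2L|B|$, because a suffix that meets $B$ contains $A^*$. Dividing by $D\ge c$ completes the proof.
\end{proof}

A step decreases the total mass of a chain by $K$, and the total mass of its inverted pairs by at least $I$. Along any sequence of steps from a chain of mass at most $V$, we thus have
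\begin{equation}\label{eq:budget}
\sum(I+K)\le V^2+V.
\end{equation}
A step with $I=K=0$ reduces the number of fronts, and any other step has $I+K\ge n^{-2}$. The length of such a sequence is therefore bounded in terms of $n$ and $V$.

\subsection{Definition and continuity of the flow}
A \emph{configuration} is an element of $\BV$ with values in $G_n$. Replace each of its jumps by its fan, and let the fronts move at their speeds. Whenever several fronts meet, replace them by the fan of their outer states.

Each such collision can be realised by a nonempty sequence of steps. Indeed, apply steps to the incoming chain as long as possible; by Lemma~\ref{le:fr}(iii), the result is the fan. There are consequently finitely many collisions, and we obtain a semigroup $S^n_t$ on configurations.

This semigroup does not increase the variation of any coordinate, and its values stay in the smallest box containing the initial values. It propagates information at speed less than $\Lambda$, and it satisfies $\|S_t^nu-S^n_su\|_1\le\Lambda\TV(u)|t-s|$. For CDF data there is no cancellation, and particles can be labelled by their type and rank.

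\begin{lem}[One-parameter families]\label{le:cont}
Let $(u_\zeta)_{\zeta\in[\zeta_0,\zeta_1]}$ be configurations with a fixed sequence of states. Assume that the jump positions are affine in $\zeta$, and distinct for $\zeta_0<\zeta<\zeta_1$. Fix $t>0$. Then $\zeta\mapsto S^n_tu_\zeta$ is continuous in $L^1$. Moreover, after removing finitely many points, $[\zeta_0,\zeta_1]$ splits into open intervals on each of which the same collisions occur before time $t$, at times and places affine in $\zeta$.
\end{lem}

\begin{proof}
As long as the history is fixed, the meeting time of two consecutive approaching fronts is affine in $\zeta$. Comparing these finitely many functions with each other and with $t$ gives a finite subdivision on which the next collision is determined. The number of collisions is bounded, so induction proves the last assertion.

Let $\zeta$ tend to an endpoint $\zeta_*$ of one of the open intervals. The trajectories of the fronts converge, and the solutions converge in $L^1$, uniformly on $[0,t]$, to a function with initial value $u_{\zeta_*}$. Between the limiting collision times, two consecutive limiting trajectories either stay apart or coincide. Coinciding fronts have equal speeds, so by Lemma~\ref{le:int} they form a single front of that speed, or nothing.

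Outside finitely many times, the limit is thus a chain of fronts at distinct positions, moving at their speeds. At each exceptional time, and at time $0$, the fronts leaving a given point have strictly increasing speeds. They form the fan, by Lemma~\ref{le:fr}(iii). Hence the limit is the trajectory of $S^n$ issued from $u_{\zeta_*}$.
\end{proof}

\section{Uniform stability estimates}\label{s:stab}

\subsection{Local stability estimates}
Give each front $C$ of a chain a real number $Z_C$, its \emph{shift}, shared by all its particles. In a step, leave the other shifts unchanged and set
\begin{equation}\label{eq:Z}
Z'_i=\theta^A_iZ_A+\theta^B_iZ_B,\qquad i\in O.
\end{equation}
Primes denote values after the step. Norms of $Z$ refer to the mass of the particles.

\begin{prop}[Growth of the shifts]\label{pr:shift}
There is $\cL=\cL(d,L,c,\Lambda,V)$ such that any sequence of steps from a chain of mass at most $V$ multiplies $\|Z\|_1$ by at most $\cL$. If no cancellation occurs, the same holds for $\|Z\|_p$, for all $p\in[1,\infty]$.
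\end{prop}

\begin{proof}
Fix the constants
\[
k=3\kappa/\rho,\qquad\mu=2\kappa,\qquad\nu=\kappa e^{\mu V},\qquad N=ke^{\mu V}+\nu(d+kV).
\]
For a step, put $\delta=I+K$, $J=I(|Z_A|+|Z_B|)$ and $\eta_i=|\theta^A_i|+|\theta^B_i|-1\ge0$. Lemma~\ref{le:int}(i) gives $\int_O\eta\le3\kappa\delta$. For a small incoming front $C$, let $C'$ be the other incoming front and let $r_C=I/|C|$.

\smallskip\noindent\emph{Step 1: a running bound.}
Choose $E_0\ge\|Z^0\|_1$, where $Z^0$ is the initial shift. Starting from $E_0$, update a number $E$ at each step by
\[
E'=E+\kappa J+3\kappa k\delta E.
\]
If $\|Z\|_1\le E$, then $|Z_C|\le E/\rho$ for every large front. Lemma~\ref{le:int}(i) then gives $\|Z'\|_1\le\|Z\|_1+\kappa J+2\kappa KE/\rho\le E'$. Hence $\|Z\|_1\le E$ at all stages.

Call a step a \emph{crossing} if $A$ and $B$ are small and of different types. They are then inverted, $K=0$ and $r_C=|C'|$. By Lemma~\ref{le:int}(ii), the outgoing particles of the type of $C$ satisfy
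\begin{equation}\label{eq:X}
|Z'_i|\le(1+\kappa r_C)|Z_C|+\kappa r_C|Z_{C'}|.
\end{equation}
In any other step, the small incoming fronts, if there are any, have a common type $\beta$. For every $q\ge E/\rho$ we have
\begin{equation}\label{eq:Y}
|Z_i'|\le q(1+\eta_i)+\sum_{C\text{ small}}|\theta^C_i|\,(|Z_C|-q)^+.
\end{equation}
Finally, if $C$ is small and $C'$ is large, then
\begin{equation}\label{eq:reset}
|\theta^C_i|\le\kappa|C|\quad\Longrightarrow\quad|Z'_i|\le(1+\kappa\rho)E/\rho+\kappa E\le kE.
\end{equation}
By Lemma~\ref{le:int}(ii), this applies to every outgoing particle whose type is not $\beta$.

\smallskip\noindent\emph{Step 2: the excess over $kE$ does not change type.}
Let $f_i=(|Z_i|-kE)^+$, which vanishes on large fronts. We claim that, for each type $\gamma$,
\begin{equation}\label{eq:type}
\int_{O_\gamma}f'\le\int_{A_\gamma\cup B_\gamma}f+E'-E.
\end{equation}
In a crossing, \eqref{eq:X} bounds the increase by $\kappa J$. In another step, \eqref{eq:Y} with $q=kE$ and Lemma~\ref{le:int}(i) give
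\[
\int_Of'\le3\kappa k\delta E+\sum_{C\text{ small}}(|C|+\kappa I)f_C .
\]
If there is a small incoming front, then $f'$ vanishes outside $O_\beta$ by \eqref{eq:reset}. The claim follows.

\smallskip\noindent\emph{Step 3: a barrier.}
Let $\cA_i$ be the set of particles of the chain that are inverted with $i$. Define
\[
P_i=|\cA_i|,\qquad H_i=\int_{\cA_i}(f+kE),\qquad q_i=e^{-\mu P_i}(NE-\nu H_i).
\]
Since $H_i\le(1+kV)E$, we have $kE\le q_i\le NE$. These three quantities are constant on a small front, and equal on two consecutive small fronts of the same type.

Let $i$ take no part in the step. For each $\gamma$, either $\cA_i$ contains $A_\gamma\cup B_\gamma$ and $\cA_i'$ contains $O_\gamma$, or these sets are avoided altogether. By \eqref{eq:type}, $H'_i\le H_i+(d+kV)(E'-E)$. Therefore
\begin{equation}\label{eq:by}
P'_i\le P_i,\qquad q'_i\ge q_i .
\end{equation}

Now let $i\in O$ have the type of a small incoming front $C$. Then $\cA'_i=\cA_C\setminus C'$, and the part removed has mass $r_C$. As $f+kE\ge|Z|$, we obtain $H'_i\le H_C-r_C|Z_{C'}|+kV(E'-E)$. By the choice of $\nu$,
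\begin{equation}\label{eq:gain}
P'_i=P_C-r_C,\qquad q'_i\ge e^{\mu r_C}q_C+\kappa r_C|Z_{C'}|.
\end{equation}

\smallskip\noindent\emph{Step 4: the $L^1$ estimate.}
Let $y_i=(|Z_i|-q_i)^+$, which vanishes on large fronts, and let $Y=\int e^{\mu P}y$. In a crossing, \eqref{eq:X} and \eqref{eq:gain} give
\begin{equation}\label{eq:ycross}
y'_i\le(1+\kappa r_C)\,y_C
\end{equation}
for the outgoing particles of the type of $C$.

In another step, apply \eqref{eq:Y} with $q=q_C$ if there is a small incoming front $C$, and with $q=kE$ otherwise. This gives
\[
y'_i\le NE\eta_i+\sum_{C\text{ small}}|\theta^C_i|\,y_C .
\]
When there is a small incoming front, this holds on $O_\beta$ by \eqref{eq:gain}, and $y'$ vanishes on the rest of $O$ by \eqref{eq:reset}. In all cases, Lemma~\ref{le:int}(i) yields
\[
\int_Oe^{\mu P'}y'\le\sum_{C\text{ small}}e^{\mu(P_C-r_C)}(1+\kappa r_C)|C|\,y_C+3\kappa Ne^{\mu V}\delta E.
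\]
Since $P_C\ge r_C$ and $\mu=2\kappa$,
\[
e^{\mu(P_C-r_C)}(1+\kappa r_C)\le e^{\mu P_C}e^{-\kappa r_C}\le e^{\mu P_C}-\kappa r_C.
\]
Together with \eqref{eq:by}, this shows that
\[
Y'\le Y-\kappa I(y_A+y_B)+3\kappa Ne^{\mu V}\delta E,
\]
where $y_C=0$ for a large front $C$. On the other hand, $J\le I(y_A+y_B)+2NIE$. Adding the increment of $E$, we obtain
\[
E'+Y'\le(1+M\delta)(E+Y),\qquad M=3\kappa Ne^{\mu V}+2\kappa N+3\kappa k .
\]
Initially $Y\le e^{\mu V}E_0$. By \eqref{eq:budget}, at every stage,
\begin{equation}\label{eq:E}
E\le(1+e^{\mu V})\,e^{M(V^2+V)}E_0.
\end{equation}
The choice $E_0=\|Z^0\|_1$ proves the $L^1$ estimate.

\smallskip\noindent\emph{Step 5: the $L^p$ estimates.}
Assume that $K=0$ in all steps, and choose $E_0=(1+V)\|Z^0\|_\infty$. Then $y$ vanishes initially, and we check that this property persists.
\begin{itemize}
\item For particles outside the step, and in a crossing, use \eqref{eq:by} and \eqref{eq:ycross}.
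\item If both fronts are large, Lemma~\ref{le:int}(iii) gives $|Z'_i|\le2\kappa E/\rho\le kE$.
\item If both are small and of the same type, then $\delta=0$, so $\eta=0$ and $y'=0$.
\item Let $C$ be small and $C'$ large, and use Lemma~\ref{le:int}(ii) and (iii). If the type of $i$ is not $\beta$, or if $\theta^C_i<0$, then \eqref{eq:reset} applies. Otherwise $1+\eta_i\le1+2\kappa r_C\le e^{\mu r_C}$, and $|Z'_i|\le q'_i$ by \eqref{eq:Y} and \eqref{eq:gain}.
\end{itemize}
Hence $|Z|\le NE$ at all stages, and \eqref{eq:E} gives the $L^\infty$ estimate. The final shifts depend linearly on the initial ones. The Riesz--Thorin theorem, applied to the matrix of absolute values, gives the other exponents.
\end{proof}

\subsection{From local to global stability estimates}

\begin{prop}[Stability of the particle system]\label{pr:disc}
There is $\cL=\cL(d,L,c,\Lambda,V)$ such that, for configurations $u,v$ of variation at most $V$ and for all $x_1<x_2$,
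\begin{equation}\label{eq:loc}
\|S_t^nu-S^n_tv\|_{L^1(x_1+\Lambda t,\,x_2-\Lambda t)}\le\cL\|u-v\|_{L^1(x_1,x_2)}.
\end{equation}
If $u,v$ are CDF data, then $\Ws_p(S^n_tu,S^n_tv)\le\cL\,\Ws_p(u,v)$ for all $p\in[1,\infty]$.
\end{prop}

\begin{proof}
Consider a family as in Lemma~\ref{le:cont}, on one of the open intervals provided there. Let $Z_C$ be the derivative in $\zeta$ of the position of the front $C$ at a fixed time. If a collision occurs at time $\tau(\zeta)$ and place $\xi(\zeta)$, every front $C$ that enters or leaves it has $Z_C=\dot\xi-s_C\dot\tau$.

Decompose the collision into steps, and assign shifts to the intermediate fronts by the same formula. Since $s_i=\theta^A_is_A+\theta^B_is_B$, each step obeys \eqref{eq:Z}. Proposition~\ref{pr:shift} therefore bounds the $L^1$ speed of the curve $\zeta\mapsto S^n_tu_\zeta$ by $\cL\|Z^0\|_1$. For CDF data it bounds the $\Ws_p$ speed by $\cL\|Z^0\|_p$. These bounds can be integrated in $\zeta$, because the curve is continuous.

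To prove \eqref{eq:loc}, let $u_\zeta$ equal $v$ on $[x_1,\zeta)$ and $u$ elsewhere, for $\zeta\in[x_1,x_2]$. Its variation is at most $2V+2d$. While $\zeta$ stays between two discontinuities of $(u,v)$, only one jump moves, and $\|Z^0\|_1=|u(\zeta)-v(\zeta)|$. Integrate, and use the finite speed of propagation.

For CDF data, interpolate the quantile functions linearly. The order of the particles changes at finitely many values of $\zeta$, and between these values $\|Z^0\|_p=\Ws_p(u,v)$.
\end{proof}

\section{Construction and identification of the semigroup}\label{s:sg}

We use the standard error formula \cite[Theorem~2.9]{br}, whose proof applies in any metric space. Let $T_t$ be a semigroup which is $\cL$-Lipschitz in the datum and Lipschitz in time, and let $w$ be a Lipschitz curve in its domain. Then
\begin{equation}\label{eq:err}
\mathrm{dist}\big(w(t),T_tw(0)\big)\le\cL\int_0^t\liminf_{h\downarrow0}\frac{\mathrm{dist}(w(\tau+h),T_hw(\tau))}{h}\,\dd\tau .
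\end{equation}

\subsection{Construction of the semigroup}
Let $n$ divide $n'$, and let $a,b\in G_n$. The free velocities along $\Gamma_{a,b}$ at the two levels differ by at most $L/n$. The slope at $z$ of the convex envelope of $F$ is
\[
\sup_{z_1<z}\ \inf_{z_2>z}\ \frac{F(z_2)-F(z_1)}{z_2-z_1}
\]
for almost every $z$. It follows that $|\sigma^n_{a,b}-\sigma^{n'}_{a,b}|\le L/n$.

Apply \eqref{eq:err} with $T=S^{n'}$ and $w(t)=S^n_tu$. Away from the collision times and for small $h$, both flows solve the same Riemann problems, so corresponding particles are at distance at most $hL/n$. Hence
\begin{equation}\label{eq:rate}
\|S^n_tu-S^{n'}_tu\|_1\le\cL\,\TV(u)\frac{Lt}{n},\qquad \Ws_p(S^n_tu,S^{n'}_tu)\le\cL\,d^{1/p}\frac{Lt}n,
\end{equation}
the second inequality being for CDF data.

Let $u_0\in\BV$, and let $u_n$ be configurations of level $n$, with bounded variations, that converge to $u_0$ in $L^1_\loc$. Comparing the levels $n$ and $n'$ through the level $nn'$, we see from \eqref{eq:loc} and \eqref{eq:rate} that $S^n_tu_n$ is a Cauchy sequence in $L^1_\loc$. Its limit $S_tu_0$ does not depend on the choice of $u_n$.

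One may choose $u_n\to u_0$ uniformly, with $\limsup\TV(u_n^\gamma)\le\TV(u_0^\gamma)$ for each $\gamma$. Indeed, approximate $u_0$ by step functions made of its own values, and round them to much finer grids. Thus $S_t$ does not increase the variation. The semigroup property, the Lipschitz bound in time and \eqref{eq:loc} pass to the limit. This gives the estimate of Theorem~\ref{th:wp}.

If $a_n\to a$ and $b_n\to b$, the functions $F_{a_n,b_n}$, their interpolations at level $n$ and the convex envelopes all converge uniformly. The slopes of the envelopes then converge almost everywhere. Hence $S_t$ maps the Riemann datum $(a,b)$ to $R_{a,b}(\cdot/t)$. Comparing $w\in\BV$ with its Riemann datum at a point $x$ by means of \eqref{eq:loc}, we get
\begin{equation}\label{eq:cone}
(S_hw)(x+h\,\cdot)\longrightarrow R_{w(x^-),w(x)}\quad\text{in }L^1_\loc\quad\text{as }h\downarrow0 .
\end{equation}

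\begin{proof}[Proof of Theorem~\ref{th:wass}]
Discretise a CDF datum as in \cite[Definition~2.6.4]{jr}. That is, place the $j$-th particle of each type at the mean of the quantile function over the interval of length $1/(n+1)$ centred at $j/(n+1)$. These configurations converge weakly, hence in $L^1_\loc$. So $S_tu_0$ is nondecreasing, and it is a CDF datum because $\|S_tu_0-u_0\|_1<\infty$.

By Jensen's inequality, the discretisation multiplies $\Ws_p$ by at most $(1+1/n)^{1/p}$. By Lemma~\ref{le:fr}(i), particles of type $\gamma$ move at speed at most $\max|\lambda^\gamma|$. Proposition~\ref{pr:disc} and lower semicontinuity now give (i).

Letting $n'\to\infty$ in \eqref{eq:rate} bounds $\Ws_p(S^n_tu_n,S_tu_n)$, and (ii) follows from (i). In (iii), for almost every $v$ the quantiles converge at all rational times. All of them are $\Lambda$-Lipschitz in time, so the convergence is locally uniform.
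\end{proof}

\subsection{Short-time behaviour}
Let $w\in\BV$ and $0<\epsilon<\rho$. Choose finitely many points $x_j$ such that $w$ has variation at most $\epsilon$ on each component $\Omega_j$ of their complement. Let $a_j$ be a value of $w$ on $\Omega_j$. Let $\Omega_j(h)$ be the set of points of $\Omega_j$ at distance more than $\Lambda h$ from its boundary. For small $h$, define $w_h$ by
\[
w_h^\gamma(x)=\begin{cases}
R^\gamma_{w(x_j^-),w(x_j)}\big((x-x_j)/h\big)&\text{if }|x-x_j|\le\Lambda h,\\
w^\gamma\big(x-h\lambda^\gamma(a_j)\big)&\text{if }x\in\Omega_j(h).
\end{cases}
\]

\begin{lem}[Local approximation of the semigroup]\label{le:flat}
We have
\[
\limsup_{h\downarrow0}\frac1h\|S_hw-w_h\|_1\le L\epsilon\,\TV(w).
\]
\end{lem}

\begin{proof}
The intervals around the points $x_j$ contribute $o(h)$, by \eqref{eq:cone}. To estimate the contribution of $\Omega_j(h)$, we may by \eqref{eq:loc} replace $w$ outside $\Omega_j$ by its limits at the ends of $\Omega_j$. Approximate the result by configurations of variation at most $\TV(w;\Omega_j)+o(1)<\rho$.

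All fronts are then small, and all states remain within $\epsilon+o(1)$ of $a_j$. A front of type $\gamma$ thus has a speed within $L\epsilon+o(1)$ of $\lambda^\gamma(a_j)$. In the frame moving at speed $\lambda^\gamma(a_j)$, coordinate $\gamma$ changes in $L^1$ by at most $L\epsilon h\TV(w^\gamma;\Omega_j)+o(1)$ during the time $h$. Let $n\to\infty$, and sum over $j$ and $\gamma$.
\end{proof}

\begin{lem}[Blow-up at almost every time]\label{le:blow}
Let $u:[0,T]\to\BV$ have bounded total variation and be Lipschitz continuous in $L^1$. For almost every $\tau$ and every $x$, there is $\varsigma\in\R$ such that $u(\tau+h,x+h\,\cdot)$ converges in $L^1_\loc$, as $h\downarrow0$, to the function equal to $u(\tau,x^-)$ on $(-\infty,\varsigma)$ and to $u(\tau,x)$ on $(\varsigma,\infty)$. If $u$ is an entropy solution, then $\varsigma=s(u(\tau,x^-),u(\tau,x))$ at the jumps.
\end{lem}

\begin{proof}
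The function $u$ has locally bounded variation in $(t,x)$. We use the structure theorem \cite[Theorems~3.77 and~3.78]{afp}. Outside an $\mathcal H^1$-null set, every point is a point of approximate continuity or of approximate jump. On the jump set, $Du=[u]\otimes\mathrm n\,\mathcal H^1$, where $\mathrm n$ is the unit normal and $[u]$ the jump.

Almost every line $t=\tau$ avoids the null set. At its points, the rescaled functions $u(\tau+ht,x+hy)$ converge in $L^1_\loc(\R^2)$ to a constant, or to a single jump across a line. They are uniformly Lipschitz in $t$ with values in $L^1$, so they converge for each fixed $t$. In particular the line is not horizontal, and $t=0$ identifies the two states.

For an entropy solution, restricting the equations to the jump set gives $[u^\gamma](\mathrm n_t+\lambda^\gamma\{u\}\mathrm n_x)=0$ outside another $\mathcal H^1$-null set. This identifies $\varsigma$.
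\end{proof}

\subsection{Proof of Theorem~\ref{th:wp}}
It remains to show that the entropy solutions are exactly the trajectories of $S_t$.

\smallskip\noindent\emph{Existence.}
Let $u(t)=S_tu_0$, let $\tau$ be as in Lemma~\ref{le:blow}, and put $w=u(\tau)$. Comparison with \eqref{eq:cone} shows that $R_{w(x^-),w(x)}$ has at most one jump for every $x$. All the jumps of $w$ are therefore admissible.

For $\varphi\in C^1_c(\R)$, the quotient $h^{-1}\int\varphi\,(w_h^\gamma-w^\gamma)\,\dd x$ converges to
\[
-\sum_j\int_{\{x_j\}}\varphi\,\lambda^\gamma\{w\}\,\dd w^\gamma-\sum_j\lambda^\gamma(a_j)\int_{\Omega_j}\varphi\,\dd w^\gamma .
\]
The jumps of $w$ in $\Omega_j$ are pure by \eqref{eq:over}. Hence $|\lambda^\gamma\{w\}-\lambda^\gamma(a_j)|\le L\epsilon$ there, $|\dd w^\gamma|$-almost everywhere. Use Lemma~\ref{le:flat} and let $\epsilon\to0$. The Lipschitz function $t\mapsto\int\varphi\,u^\gamma(t)\,\dd x$ then has right derivative $-\int\varphi\,\lambda^\gamma\{w\}\,\dd w^\gamma$ at $\tau$. Since this holds for almost every $\tau$, $u$ is an entropy solution.

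\smallskip\noindent\emph{Uniqueness.}
Let $u$ be an entropy solution, with $\TV(u(t))\le V$ on $[0,T]$. By the equations it is Lipschitz continuous in $L^1$. Choose $\tau$ such that Lemma~\ref{le:blow} applies, all the jumps of $w=u(\tau)$ are admissible, and $\tau$ is a Lebesgue point of $t\mapsto\TV(u(t))$. Almost every $\tau$ qualifies. We claim that
\begin{equation}\label{eq:claim}
\limsup_{h\downarrow0}\frac1h\|u(\tau+h)-w_h\|_1\le M\epsilon,
\end{equation}
with $M$ independent of $\epsilon$. Together with Lemma~\ref{le:flat}, this gives $\|u(\tau+h)-S_hu(\tau)\|_1=o(h)$, and \eqref{eq:err} yields $u(t)=S_tu_0$.

The intervals $|x-x_j|\le\Lambda h$ contribute $o(h)$ to \eqref{eq:claim}, by Lemma~\ref{le:blow} and admissibility. Integrating the equation in the frame moving at speed $\lambda^\gamma(a_j)$ gives
\begin{equation}\label{eq:frame}
\int_{\Omega_j(h)}|u^\gamma(\tau+h)-w^\gamma_h|\,\dd x\le\int_0^h\!\!\int_{\Omega_j(r)}\big|\lambda^\gamma\{u(\tau+r)\}-\lambda^\gamma(a_j)\big|\,|\dd u^\gamma(\tau+r)|\,\dd r .
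\end{equation}

Let $V_j(r)$ be the variation of $u(\tau+r)$ on $\Omega_j(r)$. By lower semicontinuity, $\liminf_{r\downarrow0}V_j(r)\ge\TV(w;\Omega_j)$. By Lemma~\ref{le:blow}, the variation on $|x-x_j|\le\Lambda r$ has lower limit at least $|w(x_j)-w(x_j^-)|$. These lower bounds add up to $\TV(w)$, so that
\[
V_j(r)\le\epsilon+|\TV(u(\tau+r))-\TV(w)|+o(1).
\]
Since $u(\tau+r)\to w$ in $L^1$, we also have $|u(\tau+r)-a_j|\le V_j(r)+\epsilon+o(1)$ on $\Omega_j(r)$.

At continuity points and pure jumps, the integrand of \eqref{eq:frame} is thus at most $L(V_j(r)+\epsilon+o(1))$. For almost every $r$, a composite jump forces $V_j(r)\ge\rho$ by \eqref{eq:over}, and the integrand is then at most $2\Lambda V_j(r)/\rho$. Sum over $j$ and $\gamma$, and use that $\tau$ is a Lebesgue point. This proves \eqref{eq:claim}.\qed

\section{Composite shocks}\label{s:comp}

\subsection{Proof of Proposition~\ref{pr:cons}}
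\emph{Proof of (i).} It suffices to exclude admissible composite jumps with $a\le b$ coordinatewise. Under \eqref{USH}, they contradict \eqref{eq:over}. If each $\lambda^\gamma$ is nondecreasing in $u^\gamma$, then $\ell_{a,b}$ is nondecreasing and jumps upwards at a corner, which again contradicts \eqref{eq:over}. In the third case, let $\tilde a$ be $a$ with $a^\alpha$ replaced by $b^\alpha$. Then
\[
\lambda^\alpha(b)\ge\lambda^\alpha(\tilde a)>\lambda^\beta(\tilde a)\ge\lambda^\beta(a),
\]
with the same conclusion.

Under \eqref{USH}, our free velocities are the initial velocities of \cite[Section~3.2]{jr}, and the convex envelope splits into one envelope for each type. So $S^n_t$ is the MSPD, and the two limits coincide.

\smallskip\noindent\emph{Proof of (ii).}
Let $\lambda=\nabla\Phi$, and let $(a,b)$ be admissible with $a\le b$. Let $\gamma_1>\dots>\gamma_m$ be the coordinates that change, and put $\psi(y)=\min(y^+,1)$. For $g\in[0,1]^{m-1}$, set $y_j=g_1+\dots+g_{j-1}$ and consider the path
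\[
\phi^{\gamma_j}(y)=a^{\gamma_j}+(b^{\gamma_j}-a^{\gamma_j})\,\psi(y-y_j),
\]
the other coordinates being constant. Let $s_j(g)=\int_{y_j}^{y_j+1}\lambda^{\gamma_j}(\phi(y))\,\dd y$. We need $g$ such that every $s_j$ equals $s(a,b)$.

By Brouwer's theorem, the map $g\mapsto\big(\psi(g_j+s_{j+1}-s_j)\big)_j$ has a fixed point. If $g_j=0$, then $s_{j+1}>s_j$ by \eqref{SH}, which is impossible at a fixed point. Hence $s_1\le\dots\le s_m$, and $s_j<s_{j+1}$ can only occur if $g_j=1$.

In that case $\phi$ passes through the corner $\tilde a$ of the staircase at which exactly $\gamma_1,\dots,\gamma_j$ have moved. Line integrals of $\nabla\Phi$ do not depend on the path, so admissibility gives
\[
s(a,b)\le\frac{\Phi(\tilde a)-\Phi(a)}{|\tilde a-a|}\le s_j<s_{j+1}\le\frac{\Phi(b)-\Phi(\tilde a)}{|b-\tilde a|}\le s(a,b).
\]
This is absurd. All the $s_j$ are thus equal, and their common value is $(\Phi(b)-\Phi(a))/|b-a|=s(a,b)$.\qed

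\subsection{Proof of Theorem~\ref{th:no}}
Write $v=u^2$, let $Q(v)=v(1-v)(37-8v)$, and define
\begin{align*}
\lambda^1&=-\tfrac7{10}+66(1-v)-36(1-v)(1-u^3),\\
\lambda^2&=Q'(v)+28u^1-36(1-v)(1-u^3),\\
\lambda^3&=\tfrac12-30v(2-v)+28u^1 .
\end{align*}
As $Q'(v)=37-90v+24v^2$, we have on the cube
\[
\lambda^1-\lambda^2\ge\tfrac3{10}+24v(1-v),\qquad\lambda^2-\lambda^3\ge\tfrac12+6v(1-v).
\]
So \eqref{SH} holds. Let $m^\gamma_t=\partial_xu^\gamma(t)$ be the measures of a path solution or of a probabilistic solution. They satisfy continuity equations with bounded velocities, so their supports spread at finite speed.

\smallskip\noindent\emph{First family: $(m^1_0,m^2_0,m^3_0)=(\delta_\epsilon,\delta_0,\delta_0)$, with $\epsilon>0$.}
Consider a time interval $[0,T)$ on which the support of $m^1_t$ lies strictly to the right of the other two. There $m^1_t$ moves at speed $-7/10$, and $u^1=0$ on the supports of $m^2_t$ and $m^3_t$.

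Fix $t$, and let $X$ be the quantile function of $m^2_t$. For both notions of solution, and for continuous $\varphi$,
\[
\int\varphi\,\bar\lambda^2\,\dd m^2_t=\int_0^1\varphi(X(v))\,\ell(v)\,\dd v,\qquad\ell(v)=Q'(v)-36(1-v)\vartheta(v),
\]
for some function $0\le\vartheta\le1$. The mean $\bar\ell$ of $\ell$ lies in $[-18,0]$, and
\[
\int_0^v(\ell-\bar\ell)\ge Q(v)-18v(2-v)(1-v)=v(1-v)(1+10v)\ge0 .
\]
The variance of $m^2_t$ has derivative $2\int_0^1X(\ell-\bar\ell)\,\dd v$. This is nonpositive, by integration by parts, because $X$ is nondecreasing. Hence $m^2_t=\delta_{\xi(t)}$ with $-18\le\dot\xi\le0$.

The velocity of $m^3_t$ is $1/2$ to the left of $\xi$ and $-59/2$ to its right. So $\int(x-\xi)^2\,\dd m^3_t$ does not increase, and $m^3_t=\delta_{\xi(t)}$ as well. It follows that $\bar\lambda^2=\bar\lambda^3=\dot\xi$ at this jump, for almost every $t$.

A probabilistic solution would have $\bar\lambda^2=0$ and $\bar\lambda^3=-59/2$ there. This proves (i).

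For a path solution, observe that the form $5\lambda^2\dd u^2-3\lambda^3\dd u^3$ is closed on the face $u^1=0$. Its integral across that face, computed along the staircase, is $-3/2$. By \eqref{eq:path}, $(5-3)\dot\xi=-3/2$, so that $\dot\xi=-3/4<-7/10$. The gap between the supports therefore increases, and the description holds for all times. The only possible path solution is
\[
\big(\delta_{\epsilon-7t/10},\ \delta_{-3t/4},\ \delta_{-3t/4}\big).
\]

\smallskip\noindent\emph{Second family: $(m^1_0,m^2_0,m^3_0)=(\delta_0,\delta_0,\delta_{-\epsilon})$.}
While the support of $m^3_t$ stays strictly to the left of the other two, it moves at speed $1/2$, and $u^3=1$ on their supports. Now $\ell=Q'+28\vartheta$, so $\bar\ell\in[0,28]$ and
\[
\int_0^v(\ell-\bar\ell)\ge Q(v)-28v(1-v)=v(1-v)(9-8v)\ge0.
\]
As before, $m^2_t=\delta_{\xi(t)}$. The velocity of $m^1_t$ is $653/10$ to the left of $\xi$ and $-7/10$ to its right, so $m^1_t=\delta_{\xi(t)}$.

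The form $66\lambda^2\dd u^2-28\lambda^1\dd u^1$ is closed on the face $u^3=1$, and its integral across that face is $98/5$. Hence $38\dot\xi=98/5$, that is, $\dot\xi=49/95>1/2$. The gap increases again, and the only possible path solution is
\[
\big(\delta_{49t/95},\ \delta_{49t/95},\ \delta_{-\epsilon+t/2}\big).
\]

As $\epsilon\to0$, both families of data converge to $(\delta_0,\delta_0,\delta_0)$ in $\Ws_\infty$. The two families of solutions have different limits at every $t>0$, which proves (ii).\qed

\end{document}
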